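\documentclass[11pt, a4paper]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\text{id}}
\newcommand{\commu}{\,\vert\,}
\newcommand{\sse}{\subseteq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand\Define[1]{\textbf{#1}}

\begin{document}

\title{Commutativity in Jordan Operator Algebras\\ without Structure Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

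\begin{abstract}
Two elements of a Jordan algebra \emph{operator commute} if multiplication by one commutes with multiplication by the other. Van de Wetering proved that in a JB-algebra this happens exactly when the elements generate an associative subalgebra, that all members of this subalgebra then operator commute, and that for $a$ or $b$ positive the condition is equivalent to $Q_ab^2=Q_ba^2$. His argument passes through the structure theory of JBW-algebras. We give a short direct proof of the whole theorem. It needs only the Jordan identity, the functional calculus of a single element and Liouville's theorem, and it makes no distinction between special and exceptional algebras. It also shows what $Q_ab^2=Q_ba^2$ means when neither element is positive.
\end{abstract}

\section{Introduction}

Every element $a$ of a Jordan algebra $(E,*,1)$ determines a product operator $T_a\colon x\mapsto a*x$ and a \Define{quadratic map} $Q_a=2T_a^2-T_{a^2}$. One says that $a$ and $b$ \Define{operator commute} if $T_aT_b=T_bT_a$. This is a condition on how $a$ and $b$ act on all of $E$, and in general it cannot be read off from the subalgebra they generate~\cite[2.5.2]{hanche1984jordan}. For \Define{JB-algebras}, the Jordan counterparts of C$^*$-algebras, van de Wetering showed that it can~\cite{wetering2020}. The purpose of this paper is to give an elementary proof of his result.

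\begin{theorem*}
    For elements $a$ and $b$ of a JB-algebra $A$, these four conditions are equivalent.
    \begin{enumerate}[label=\alph*)]
        \item $a$ operator commutes with $b$.
        \item The JB-algebra generated by $a$ and $b$ is associative.
        \item The JB-algebra generated by $a$ and $b$ is associative, and any two of its elements operator commute in $A$.
        \item Each of $a,a^2$ operator commutes with each of $b,b^2$.
    \end{enumerate}
    When $a$ or $b$ is positive, a fifth equivalent condition is $Q_ab^2=Q_ba^2$.
\end{theorem*}

For Jordan algebras of self-adjoint Hilbert space operators, the equivalence of a)--d) follows from a result of Topping~\cite[Proposition~1]{topping1965}. The proof of the general case in Ref.~\cite{wetering2020} embeds $A$ in its double dual, splits this into a special and a purely exceptional summand, and reduces the latter to finite dimension by Shultz's classification. It also uses the Shirshov--Cohn theorem for JB-algebras, the fundamental formula $Q_{Q_ab}=Q_aQ_bQ_a$ and the Fuglede--Putnam theorem. Roelands and Tiersma~\cite{roelands2026} have since treated arbitrary sets of operator commuting elements, by methods that rest on the Gelfand--Naimark theorem for JB-algebras. We know of no earlier proof of the full theorem that avoids structure theory.\footnote{Pairs satisfying c) are also called \emph{compatible}, and were studied by Ayupov and Zhelyabin~\cite{ayupov1985}. As we recall it, they obtain b) to c) algebraically for Jordan algebras without nilpotent elements. We have not been able to check their text, and we do not use it.}

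Our proof uses none of these results. It is based on the derivation $D=[T_a,T_b]$ and on the observation that the groups $e^{tD}$ and $e^{itT_x}$, for $x\in A$, are bounded in $t\in\R$. From this we get two implications:
\[
    Da=0\ \implies\ D=0, \qquad\qquad D(a*b)=0\ \implies\ Da^2=0.
\]
The first gives the equivalence of a)--d). The second gives the last part, because $Q_ab^2-Q_ba^2=4D(a*b)$.

Both implications adapt classical arguments of operator theory. The first is a relative of the Kleinecke--Shirokov theorem~\cite{kleinecke1957}, which Escolano, Peralta and Villena~\cite{escolano2024} applied to operator commutativity inside an enveloping C$^*$-algebra. The second follows Rosenblum's proof of the Fuglede--Putnam theorem~\cite{rosenblum1958}. That theorem was applied to the equation $ab^2a=ba^2b$ by Gudder and Nagy~\cite{gudder2001}, and again in Ref.~\cite{wetering2020}. Results of both kinds are also known for hermitian and normal operators on Banach spaces, see for instance~\cite{crabb1977,fong1979}. Our contribution is to run these arguments on the product operators themselves, so that $A$ never has to be represented.

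\section{Preliminaries}

Everything in this section is standard (see e.g.~\cite{hanche1984jordan,faraut1994analysis,mccrimmon2004taste}). We prove the identities and estimates that we need, so that it is clear that nothing deep is behind them.

\begin{definition}
    A \Define{Jordan algebra} $(E,*,1)$ is a real or complex vector space with a commutative bilinear product $*$ and a unit $1$, such that $(y^2*c)*y=y^2*(c*y)$ for all $y,c\in E$. Powers are defined by $a^0:=1$ and $a^{n+1}:=a*a^n$. We put
    \[ T_ax:=a*x,\qquad Q_a:=2T_a^2-T_{a^2},\qquad D_{a,b}:=[T_a,T_b]=T_aT_b-T_bT_a. \]
    The notation $a\commu b$ means that $D_{a,b}=0$, and $\{b\}':=\{a\in E~;~a\commu b\}$.
\end{definition}

\begin{lemma}\label{lem:jordan}
    All elements $a,b,c$ of a Jordan algebra satisfy
    \begin{align}
        [T_{a^2},T_b]&=2[T_a,T_{a*b}],\label{eq:one}\\
        T_{(a*b)*c}+T_aT_cT_b+T_bT_cT_a&=T_{a*b}T_c+T_{c*a}T_b+T_{b*c}T_a,\label{eq:two}\\
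        [D_{a,c},T_b]&=T_{D_{a,c}b}.\label{eq:three}
    \end{align}
\end{lemma}
\begin{proof}
    Linearizing the Jordan identity in $y$ gives
    \begin{multline*}
        ((a*b)*c)*x+((b*x)*c)*a+((x*a)*c)*b\\
        =(a*b)*(c*x)+(b*x)*(c*a)+(x*a)*(c*b).
    \end{multline*}
    With $x=a$, and read as a function of $c$, this is Eq.~\eqref{eq:one}. Read as a function of $x$ it is Eq.~\eqref{eq:two}. Swapping $a$ and $c$ does not change the right-hand side of Eq.~\eqref{eq:two}, and equating the two left-hand sides gives Eq.~\eqref{eq:three}.
\end{proof}

Eq.~\eqref{eq:three} says that $D=D_{a,c}$ is a \Define{derivation}: $D(x*y)=Dx*y+x*Dy$. In particular $D1=0$. By induction, Eq.~\eqref{eq:two} for the triple $(a,a^{n-1},a)$ places every $T_{a^n}$ in the algebra generated by the commuting operators $T_a$ and $T_{a^2}$. So the powers of $a$ operator commute, and $a^m*a^n=T_{a^m}T_a^n1=T_a^na^m=a^{m+n}$.

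\subsection{The quadratic product}

We need two identities involving $Q_a$. The second is known as the \emph{commuting formula}. For the product $\frac12(xy+yx)$ of an associative algebra, both of its sides send $x$ to $\frac12(abaxa+axaba)$.

\begin{lemma}\label{lem:quadratic}
    Let $a,b$ be elements of a Jordan algebra, and put $c=a*b$ and $D=D_{a,b}$. Then
    \begin{enumerate}[label=\alph*)]
        \item $Q_ab^2-Q_ba^2=4Dc$,
        \item $(T_c+D)Q_a=Q_a(T_c-D)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    a) Evaluating Eq.~\eqref{eq:one} at $b$ gives $a^2*b^2-T_b^2a^2=2T_aT_bc-2c^2$, so that
    \[ Q_ba^2=a^2*b^2+4c^2-4T_aT_bc. \]
    Subtract this from the same equation with $a$ and $b$ swapped.

    b) Put $F=[T_a,T_c]$. By Eq.~\eqref{eq:one} and $[T_a,T_{a^2}]=0$ we have $2[T_a,F]=[T_{a^2},D]$. Eq.~\eqref{eq:two} for the triple $(a,b,a)$ reads $T_{a*c}=2T_cT_a+T_{a^2}T_b-T_a^2T_b-T_bT_a^2$, so a second use of Eq.~\eqref{eq:one} gives
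    \[ [T_{a^2},T_c]=2[T_a,T_{a*c}]=4FT_a+2T_{a^2}D-2T_a^2D-2DT_a^2. \]
    Subtracting this from $[2T_a^2,T_c]=2T_aF+2FT_a$ we get
    \[ [Q_a,T_c]=[T_{a^2},D]-2T_{a^2}D+2T_a^2D+2DT_a^2=Q_aD+DQ_a, \]
    which is the claim rearranged.
\end{proof}

\subsection{JB-algebras}

\begin{definition}
    A \Define{JB-algebra} is a real Jordan algebra $A$ with a complete norm such that $\norm{a*b}\leq\norm{a}\norm{b}$ and $\norm{a}^2=\norm{a^2}\leq\norm{a^2+b^2}$ for all $a,b\in A$. Its \Define{positive} elements are the squares.
\end{definition}

As in Ref.~\cite{wetering2020}, our JB-algebras have a unit. The one fact about them that we import is the \Define{functional calculus}~\cite[Sections~3.2 and~3.3]{hanche1984jordan}. The closed subalgebra generated by $a$ and $1$ is isometrically isomorphic to $C(X,\R)$ for a compact set $X\sse\R$, with $a$ corresponding to the identity function, and $X\sse[0,\infty)$ when $a$ is positive. In particular $\cos a$ and $\sin a$ have norm at most $1$. Approximating the square root by polynomials, we also see that a positive $a$ is a norm limit of polynomials in $a^2$.

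We give the complex Jordan algebra $A_\C=A\oplus iA$ the complete complex norm $\norm{v}:=\sup_{\theta\in\R}\norm{\operatorname{Re}(e^{i\theta}v)}$. A bounded operator on $A$ extends to a complex-linear operator on $A_\C$ of the same norm, for which we keep the same symbol. Hence $\norm{T_{x+iy}}\leq\norm{x}+\norm{y}\leq 2\norm{x+iy}$ for $x,y\in A$, and the product of $A_\C$ is continuous.

\begin{lemma}\label{lem:bounded}
    Let $a,b$ be elements of a JB-algebra $A$, and let $t\in\R$. Then
    \begin{enumerate}[label=\alph*)]
        \item $\norm{e^{tD_{a,b}}}\leq 1$,
        \item $\norm{e^{itT_a}}\leq 10$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    a) As $D_{a,b}$ is a bounded derivation, $\phi=e^{tD_{a,b}}$ preserves products by the Leibniz rule. For $x\in A$ we then have $\norm{\phi(x)}^2=\norm{\phi(x^2)}\leq\norm{\phi}\norm{x}^2$. So $\norm{\phi}^2\leq\norm{\phi}$.

    b) We first derive the well-known formula $e^{2zT_a}=Q_{e^{za}}$ (cf.~\cite[Proposition~II.3.4]{faraut1994analysis}). For $z\in\C$ let $u=e^{za}:=\sum_n z^na^n/n!$. This lies in the closed span of the powers of $a$, which is associative and consists of operator commuting elements. Using $\frac{d}{dz}u=a*u$, and then Eq.~\eqref{eq:two} for the triple $(u,u,a)$, we find
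    \[ \tfrac{d}{dz}Q_u=4T_{a*u}T_u-2T_{u^2*a}=4T_uT_aT_u-2T_{u^2}T_a=2T_aQ_u. \]
    Since $Q_u=\id$ at $z=0$, the formula follows. Now take $z=it/2$. Both $u$ and $u^2$ are of the form $\cos(sa)+i\sin(sa)$ with $s$ real, so $T_u$ and $T_{u^2}$ have norm at most $2$. Hence $\norm{e^{itT_a}}=\norm{2T_u^2-T_{u^2}}\leq 10$.
\end{proof}

\section{Main results}

Throughout this section $a$ and $b$ are elements of a JB-algebra $A$. We begin by showing that operator commutation can be tested on a single element. Then we treat the equation $Q_ab^2=Q_ba^2$, and finally we deduce the theorem.

\begin{proposition}\label{prop:test}
    If $D_{a,b}\,a=0$, that is, if $a*(a*b)=a^2*b$, then $a\commu b$.
\end{proposition}
\begin{proof}
    Put $D=D_{a,b}$. By Eq.~\eqref{eq:three} we have $[D,T_a]=T_{Da}=0$. The derivative of $t\mapsto e^{itT_a}T_be^{-itT_a}$ is therefore $ie^{itT_a}De^{-itT_a}=iD$, so that
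    \[ e^{itT_a}\,T_b\,e^{-itT_a}=T_b+itD\qquad\text{for all }t\in\R. \]
    The left-hand side is bounded in $t$ by Lemma~\ref{lem:bounded}.b). Hence $D=0$.
\end{proof}

\begin{corollary}\label{cor:square}
    If $D_{a,b}\,a^2=0$, then $a^2\commu b$. Consequently, $\{b\}'$ is a closed subalgebra of $A$ containing $1$.
\end{corollary}
\begin{proof}
    By the Jordan identity,
    \[ D_{a^2,b}\,a=a^2*(b*a)-b*a^3=a*(b*a^2)-b*a^3=D_{a,b}\,a^2=0. \]
    A derivation that vanishes at $a$ also vanishes at $a^2$. So $D_{a^2,b}\,a^2=0$, and Proposition~\ref{prop:test} gives $a^2\commu b$.

    In particular $\{b\}'$ is closed under squares. It is clearly a closed subspace containing $1$, and $2x*y=(x+y)^2-x^2-y^2$ shows that it is a subalgebra.
\end{proof}

\begin{proposition}\label{prop:quadratic}
    We have $Q_ab^2=Q_ba^2$ if and only if $a^2\commu b$ and $b^2\commu a$.
\end{proposition}
\begin{proof}
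    If $a^2\commu b$, then $T_b^2a^2=T_bT_{a^2}b=a^2*b^2$, and hence $Q_ba^2=a^2*b^2$. In the same way $b^2\commu a$ gives $Q_ab^2=a^2*b^2$.

    For the converse, suppose $Q_ab^2=Q_ba^2$, and put $c=a*b$ and $D=D_{a,b}$. Lemma~\ref{lem:quadratic}.a) gives $Dc=0$, so $D$ commutes with $T_c$ by Eq.~\eqref{eq:three}. Exponentiating Lemma~\ref{lem:quadratic}.b) then yields $e^{zT_c}e^{zD}Q_a=Q_ae^{zT_c}e^{-zD}$ for all $z\in\C$. Evaluate this at $1$. As $Q_a1=a^2$ and $D1=0$, we get
    \[ f(z):=e^{zD}a^2=e^{-zT_c}Q_ae^{zT_c}1. \]
    For real $s$ and $t$, the two parts of Lemma~\ref{lem:bounded} now give
    \[ \norm{f(s+it)}=\norm{e^{sD}f(it)}\leq\norm{f(it)}\leq 100\norm{Q_a}. \]
    By Liouville's theorem the entire function $f\colon\C\to A_\C$ is constant, so $Da^2=f'(0)=0$. Corollary~\ref{cor:square} gives $a^2\commu b$, and $b^2\commu a$ follows by symmetry.
\end{proof}

\begin{theorem}
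    Let $B$ be the smallest closed subalgebra of $A$ containing $a$, $b$ and $1$. These four conditions are equivalent.
    \begin{enumerate}[label=\alph*)]
        \item $a\commu b$.
        \item $B$ is associative.
        \item $B$ is associative, and any two of its elements operator commute in $A$.
        \item Each of $a,a^2$ operator commutes with each of $b,b^2$.
    \end{enumerate}
    When $a$ or $b$ is positive, a fifth equivalent condition is $Q_ab^2=Q_ba^2$.
\end{theorem}
\begin{proof}
    We start with a) to c). By Corollary~\ref{cor:square}, any $\{x\}'$ that contains $a$ and $b$ contains $B$. If $a\commu b$, this applies to $x=a$ and to $x=b$. Every $x\in B$ thus operator commutes with $a$ and $b$, and so in turn $B\sse\{x\}'$. For $x,y,w\in B$ we then have $x*(y*w)=T_xT_wy=T_wT_xy=(x*y)*w$.

    Condition c) contains both b) and d), and d) contains a). Finally, b) gives $a*(a*b)=a^2*b$, which implies a) by Proposition~\ref{prop:test}.

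    By Proposition~\ref{prop:quadratic}, d) implies $Q_ab^2=Q_ba^2$. Conversely, suppose this equation holds and that, say, $a$ is positive. The same proposition gives $a^2\in\{b\}'$. As $a$ is a limit of polynomials in $a^2$, Corollary~\ref{cor:square} gives $a\in\{b\}'$.
\end{proof}

\begin{remark}
    It makes no difference whether the unit is counted among the generators of $B$. Condition c) passes to subalgebras, and the step from b) to a) does not involve the unit.
\end{remark}

\begin{remark}
    That $\{b\}'$ is a subalgebra was deduced from van de Wetering's theorem in Ref.~\cite[Lemma~2.8]{tiersma2026}. Above the order is reversed, which saves us from computing the product operators of polynomials in $a$ and $b$.
\end{remark}

\end{document}
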